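\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}

\title{Stochastic Online Correlated Selection with Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new rounding algorithm for online matching when the arrivals are independent but not identically distributed. Each item draws a first and a second choice, and an agent that has been served may pass the item on. We price the two roles so that an agent is refunded for what it passes. Two choices of prices give the following results.
\begin{itemize}
\item \emph{Online Stochastic Matching:} We obtain the competitive ratio $1-\frac{1+\sqrt2}{2}e^{-\sqrt2}>0.7065$ for unweighted and vertex-weighted matching. Chen, Huang, and Sun (FOCS 2024) obtained $0.69$, and $0.705$ in random order.
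\item \emph{Stochastic Display Ads:} We obtain the ratio $0.68$, improving their ratio $0.644$.
\end{itemize}
Both ratios hold against the Stochastic Matching LP. We also show that no online algorithm can guarantee $0.736$ times the value of this LP.
\end{abstract}

\section{Introduction}

An advertising platform must assign each impression before it sees the next one. Past traffic gives it a forecast, but the forecast for the morning is not the forecast for the evening. The \emph{Non-IID} model of Tang, Wu, and Wu~\cite{TWW} captures this by drawing the arrival at each time step from its own known distribution. It generalizes the IID model of Feldman, Mehta, Mirrokni, and Muthukrishnan~\cite{FMMM}.

Rounding a linear program (LP) independently is $1-\frac1e$ competitive in this model. Tang, Wu, and Wu achieved $0.666$ for vertex-weighted matching and showed that no algorithm beats $\frac34$. Chen, Huang, and Sun~\cite{CHS} then formulated the rounding problem as \emph{Stochastic Online Correlated Selection} (SOCS). Their ratios, $0.69$ for vertex-weighted matching and $0.644$ for Display Ads, are the best published ones that we know of. This paper improves both; see Table~\ref{tab}.

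\begin{table}[h]
\centering
\caption{Summary of Results}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
& Non-IID & Upper bound against the LP\\ \hline
Unweighted and Vertex-Weighted & $0.69$~\cite{CHS} $\to\mathbf{0.7065}$ & $\mathbf{0.736}$\\ \hline
Display Ads & $0.644$~\cite{CHS} $\to\mathbf{0.68}$ & $\mathbf{0.736}$\\ \hline
\end{tabular}
\end{table}

\subsection{Conceptual Contribution: Trading First and Second Choices}

Suppose that an agent keeps the first item for which it is the first choice, and passes later ones to their second choices. These passes are positively correlated. Still, conditioned on nothing having been passed so far, the next item is passed with some probability $m$ that we can bound from below. To a receiver, such a pass is as good as an independent event of probability $m$.

We turn this into a market. Each item is worth $C>1$, and each agent gets a budget proportional to its LP share of the item. A unit of second-choice probability costs $1$. Being the first choice costs $C-m$, because the agent returns passes worth $m$. Every ordered pair of choices then costs exactly $C$, whatever the values of $m$. Hence, all budgets can be spent exactly, even when the agents are at very different stages.

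This step replaces the Type Decomposition of~\cite{CHS}, which uses unordered pairs. Its one-way types appear as soon as a share exceeds $\frac12$. Ours appear only above $\frac1C$.

\subsection{Results and Techniques: Unweighted and Vertex-Weighted Matching}

With $C=\sqrt2$ we get the ratio $0.7065$ (Corollary~\ref{cor:matching}). It holds for every arrival order, so it also exceeds the ratio $0.705$ that~\cite{CHS} proved for random order. Theorem~\ref{thm:gap} shows that any rounding of the same LP can gain less than $0.03$ more.

\paragraph{Summary of Techniques.}
An agent's hazard, the negative logarithm of its probability of staying unmatched, is at least $C$ times its LP mass minus two constants. The first accounts for the early steps, when the agent has little to pass. The second accounts for shares above $\frac1C$. We bound it in the spirit of the Converse Jensen Inequality of Huang and Shu~\cite{HS}. The Non-IID version in~\cite{CHS} has an error term from steps with large probabilities. Here, the extra hazard of such steps cancels the error.

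\subsection{Results and Techniques: Display Ads}

With $C=\frac54$, an agent receives an item from \emph{any} given set with probability at least $0.68$ times its LP mass on that set (Theorem~\ref{thm:display}).

\paragraph{Summary of Techniques.}
The difficulty is that a light item may cause the agent to pass a heavy one. We choose prices under which an item is passed with probability at most $0.288$, and under which the early items are all equally efficient. An induction then shows that every subset of the first-choice items is covered at least as efficiently as the whole set.

\subsection{Future Directions}

We do not determine the optimal competitive ratio of either problem. By Theorem~\ref{thm:gap}, going beyond $0.736$ would require a stronger bound on the offline optimum. We also do not know whether edge weights make the Non-IID problem harder than vertex weights.

\subsection{Related Works}

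\paragraph{Online Stochastic Matching.}
First and second choices go back to the IID algorithms of~\cite{FMMM,MOS,JL,HS}, and Huang, Shu, and Yan~\cite{HSY} used more choices. The IID problem was recently settled at $1-e^{1-e}$, by D\"utting, Feldman, and Molina~\cite{DFM} without weights and by Afshinmehr and Ashuri~\cite{AA} for Display Ads. Both proofs rely on Poisson arrivals, to which the Non-IID model is not asymptotically equivalent.

\paragraph{Online Correlated Selection.}
This technique was introduced by Fahrbach, Huang, Tao, and Zadimoghaddam~\cite{FHTZ} for adversarial arrivals. Like Blanc and Charikar~\cite{BC} and Huang, Patton, Yang, and Zhao~\cite{HPYZ}, we give each agent its own random process and separate the agents by negative association. The two-way SOCS for Display Ads in~\cite{CHS} also singles out an agent's first marked items.

\section{Preliminaries}

\paragraph{Model.}
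There are offline agents $J$, online types $I$, and $T$ time steps. At step $t$, a type is drawn from a known distribution, independently of the other steps. An \emph{item} is a pair $e=(t,i)$, and $f_e$ is the probability that it arrives. It must be allocated to an agent or discarded on arrival.

In Display Ads, agent $j$'s value is the largest weight $w_{ej}\ge0$ among the items it receives. Vertex-weighted matching is the case $w_{ej}\in\{0,w_j\}$. An algorithm is $\Gamma$-competitive if its expected total value is at least $\Gamma$ times the expected offline optimum.

\paragraph{Notations.}
For numbers $a_e$ and a set of items $B$, let $a_B^t$ be the sum of $a_e$ over the items of $B$ at step $t$, and let $a_B=\sum_ta_B^t$. We omit $B$ when it contains all items. We write $z^+=\max\{z,0\}$. Running times count operations on reals, including logarithms, at unit cost.

\paragraph{Stochastic Matching LP.}
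Maximize $\sum_{e,j}w_{ej}x_{ej}$ over $x\ge0$, subject to $\sum_jx_{ej}\le f_e$ for all $e$, and
\begin{equation}\label{eq:lp}
\sum_{e\in K}x_{ej}\le1-\prod_t\big(1-f_K^t\big)\qquad\text{for every agent $j$ and set of items $K$.}
\end{equation}

\begin{lemma}[\cite{GKS,CHS}]\label{lem:lp}
This LP is solvable in polynomial time, and its value is at least the expected offline optimum.
\end{lemma}

A SOCS rounds a feasible $x$ online. We assume $x_{ej}=0$ when $w_{ej}=0$, and we call $\mu_{ej}=x_{ej}/f_e$ a \emph{share}. A SOCS for matching has \emph{convergence rate} $g$ if each $j$ stays unmatched with probability at most $g(\sum_ex_{ej})$.

\begin{lemma}[Negative Association~\cite{JP}]\label{lem:na}
Let $X_\ell^t$ be binary variables with $\sum_\ell X_\ell^t\le1$ for each $t$, independent across $t$. If each $h_\ell$ is a non-negative, non-increasing function of $(X_\ell^t)_t$, then $\E\prod_\ell h_\ell\le\prod_\ell\E\,h_\ell$.
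\end{lemma}

\section{SOCS with Passes}

Fix a constant $1<C<2$.

\subsection{Decomposing an Item}

We use lotteries with three kinds of outcomes: nothing, a \emph{sure} allocation to an agent, or an ordered \emph{pair} $(j,k)$ of a first choice $j$ and a second choice $k\ne j$. The second choice may be a dummy.

\begin{lemma}\label{lem:lottery}
Given shares with $\sum_j\mu_j\le1$ and numbers $0\le m_j\le C-1$, we can compute in polynomial time a lottery such that for every $j$,
\[
(C-m_j)\Pr[j\text{ is first}]+C\Pr[j\text{ is sure}]+\sum_{\ell\ne j}m_\ell\Pr[(\ell,j)]=C\mu_j .
\]
Further, if $\Pr[j\text{ is sure}]>0$, then $m_j>0$ and $j$ is sure or first with probability $1$.
\end{lemma}

\begin{proof}
Consider the polytope $Q=\{u\ge0:\sum_ju_j\le C,\ u_j\le C-m_j\}$. The caps are at least $1$ and $C<2$, so at most one coordinate is at its cap. At a vertex, at most one coordinate lies strictly between $0$ and its cap, and if one does, the sum is $C$. Hence the vertices are $0$, $(C-m_j)\mathbf 1_j$, and $(C-m_j)\mathbf 1_j+m_j\mathbf 1_k$. These correspond to nothing, to $j$ with a dummy, and to $(j,k)$. If $C\mu\in Q$, we write it as a convex combination of vertices.

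Otherwise, $C\mu_j>C-m_j$ for some $j$, so $m_j>0$. Make $j$ sure with probability $q=(C\mu_j-C+m_j)/m_j$. If $q<1$, the remainder $(C\mu-qC\mathbf 1_j)/(1-q)$ has sum at most $C$ and $j$-th coordinate $C-m_j$. Its other coordinates are then at most $m_j<1$, so it lies in $Q$. Every vertex in its decomposition has coordinate $j$ at the cap, and thus has $j$ first.
\end{proof}

\subsection{Algorithm}

An agent's price for being the first choice depends on the probability $d$ that it has been a first choice before.

\begin{definition}
Let $v:[0,1]\to[1,\infty)$ be continuous and non-increasing. Define
\[
m(d)=(C-v(d))^+,\qquad M(d)=\int_0^d\frac{m(a)}{1-a}\dif a,\qquad G(d)=\int_0^d\frac{v(a)}{1-a}\dif a .
\]
The price function $v$ is \emph{admissible} if on $[0,1)$:
\begin{enumerate}
\item[(A1)] $v(d)/(1-d)$ is non-decreasing; and
\item[(A2)] $m(d)\le1-(1-d)e^{M(d)}$.
\end{enumerate}
\end{definition}

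Each agent $j$ has a flag, initially off, and two deterministic numbers, initially $d_j^1=0$ and $Z_j^1=1$. We write $v_j^t=v(d_j^t)$ and $m_j^t=m(d_j^t)$. Its \emph{pass probability} is
\[
\rho_j^t=\frac{m_j^tZ_j^t}{Z_j^t-(1-d_j^t)},\qquad\text{or $0$ if $m_j^t=0$.}
\]

\begin{tcolorbox}
\textbf{SOCS with Passes}\\[1ex]
When item $e$ arrives at step $t$:
\begin{enumerate}
\item Draw from the lottery of Lemma~\ref{lem:lottery} for $(\mu_{ej})_j$ and $(m_j^t)_j$. If the outcome is a pair $(j,k)$ with $v_j^t>C$, replace it by nothing with probability $1-C/v_j^t$.
\item If $j$ is sure, give $e$ to $j$.
\item If the outcome is $(j,k)$ and $j$'s flag is off, give $e$ to $j$ and turn the flag on.
\item If the outcome is $(j,k)$ and $j$'s flag was already on, pass $e$ to $k$ with probability $\rho_j^t$. Otherwise give it to $j$.
\end{enumerate}
After each step, let $s_j^t$ be the prior probability that $j$ is first at this step, over the type and Line~1. Set
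\[
d_j^{t+1}=d_j^t+(1-d_j^t)s_j^t,\qquad Z_j^{t+1}=Z_j^t(1-m_j^ts_j^t).
\]
\end{tcolorbox}

Thus $d_j^t$ is the probability that $j$'s flag is on before step $t$. The algorithm does not use the order of future steps.

From now on, we fix an agent $j$ and drop its subscript.

\begin{lemma}\label{lem:rho}
If $m^t>0$ and $d^t<1$, then $0\le\rho^t\le m^t/\big(1-(1-d^t)e^{M(d^t)}\big)\le1$. If $d^t=1$, then $\rho^t=m^t$.
\end{lemma}

\begin{proof}
We have $1-ms\ge(1-s)^m$ for $m,s\in[0,1]$. Since $m(\cdot)$ is non-decreasing, we also have $M(d^{t+1})-M(d^t)\ge-m^t\ln(1-s^t)$. Hence $Z^t\ge e^{-M(d^t)}$, and (A2) gives the first claim. The second follows from $Z^t>0$.
\end{proof}

Let $s_e$ and $q_e$ be the probabilities that $e$ arrives and $j$ is first or sure, respectively, after Line~1. Let $\pi_{e,\ell}$ be the probability that $e$ arrives with outcome $(\ell,j)$, and let $r_e=\sum_\ell m_\ell^t\pi_{e,\ell}$. Line~1 only cancels pairs whose first choice has $m=0$. So Lemma~\ref{lem:lottery} gives
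\begin{equation}\label{eq:conserve}
v^ts_e+Cq_e+r_e=Cx_e .
\end{equation}
Moreover, if $q_e>0$, then $s_e+q_e=f_e$ and $r_e=0$.

Fix a set of items $B$, and let $K=\{e\in B:q_e>0\}$. Define $d=d^{T+1}$ and
\begin{gather*}
y=\frac1C\sum_tv^ts^t,\qquad y_B=\frac1C\sum_tv^ts_B^t,\qquad z=q_B+\frac{r_B}{C},\\
F=\prod_t(1-s_B^t),\qquad R=r_B-\sum_{t:\,q_B^t>0}\ln\Big(1-\frac{q_B^t}{1-s_K^t}\Big)\in[0,\infty].
\end{gather*}
By \eqref{eq:conserve} and \eqref{eq:lp}, we have $x_B=y_B+z$ and $y+z\le1$.

\subsection{The Value of Passes}

An item is \emph{offered} to $j$ if $j$ is sure, is first, or has the item passed to it.

\begin{lemma}\label{lem:offer}
The probability that no item of $B$ is offered to $j$ is at most $Fe^{-R}$.
\end{lemma}

\begin{proof}
Let $X_\ell^t$ indicate that agent $\ell$ is sure or first at step $t$. For each $(t,\ell)$, draw in advance an independent \emph{mark} from the law of step $t$ given $X_\ell^t=1$. The mark consists of the type, the outcome, and the coin for Line~4. We can generate the process by drawing the $X_\ell^t$ and reading the corresponding marks.

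Let $h_j$ indicate that $j$ is never sure or first for an item of $B$. For $\ell\ne j$, let $h_\ell$ indicate that $\ell$ never passes an item of $B$ to $j$. Given the marks, each $h_\ell$ is non-increasing in $(X_\ell^t)_t$, because an additional item can only turn the flag on earlier or be passed itself. Apply Lemma~\ref{lem:na} and average over the marks, which are independent across agents. The probability in question is at most $\prod_\ell\E\,h_\ell$.

Since $s_K^t\le s_B^t$, we have
\[
\E\,h_j=\prod_t(1-s_B^t-q_B^t)\le Fe^{-(R-r_B)}.
\]
It remains to show that $\E\,h_\ell\le\exp(-\sum_tm_\ell^t\pi_{B,\ell}^t)$ for $\ell\ne j$.

Write $\alpha^t=1-d_\ell^t$. An agent whose flag is off has never passed. Hence the probability $Y^t$ that $\ell$ passes nothing at all before step $t$ satisfies $Y^{t+1}=Y^t-\rho_\ell^ts_\ell^t(Y^t-\alpha^t)$. By induction and the choice of $\rho_\ell^t$, we get $Y^t=Z_\ell^t$.

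Let $W^t$ be the probability that $\ell$ passes no item of $B$ to $j$ before step $t$. Then $W^t\ge Z_\ell^t$, and
\[
\frac{W^{t+1}}{W^t}=1-\rho_\ell^t\pi_{B,\ell}^t\Big(1-\frac{\alpha^t}{W^t}\Big)\le1-\rho_\ell^t\pi_{B,\ell}^t\Big(1-\frac{\alpha^t}{Z_\ell^t}\Big)=1-m_\ell^t\pi_{B,\ell}^t .
\]
Multiplying over $t$ proves the claim.
\end{proof}

\subsection{From Prices to Hazard}

\begin{lemma}\label{lem:account}
We have $R\ge z$, $G(d)\ge Cy$, and
\[
G(d)+R\ge C(y+z)-(C-1-\ln C).
\]
\end{lemma}

\begin{proof}
First, $R\ge r_B+q_B\ge z$. For the other claims, assume $d<1$, since $G(1)=\infty$. For any $b<1$ and $0\le\sigma\le s\le1$,
\begin{equation}\label{eq:step}
G\big(b+(1-b)s\big)-G(b)=\int_0^s\frac{v(b+(1-b)a)}{1-a}\dif a\ge v(b)(s-\sigma)-\ln(1-\sigma).
\end{equation}
Indeed, the integrand is at least $v(b)$ by (A1), and at least $1/(1-a)$ because $v\ge1$. Summing over the steps with $\sigma=0$ gives $G(d)\ge Cy$.

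Next, take $\sigma=s_K^t$ and add the $t$-th logarithmic term of $R$. We have $s_K^t+q_B^t=f_K^t$ and $v^ts_K^t+Cq_B^t=Cx_K^t$. So the sum is at least
\[
v^t(s^t-s_K^t)-\ln(1-f_K^t)=v^ts^t+Cq_B^t-\big(Cx_K^t+\ln(1-f_K^t)\big).
\]
Let $\Pi=\prod_t(1-f_K^t)$. By \eqref{eq:lp}, the terms in parentheses sum to at most $C(1-\Pi)+\ln\Pi$. This is at most $C-1-\ln C$. Summing over $t$ and adding $r_B$ completes the proof.
\end{proof}

\section{Unweighted and Vertex-Weighted Matching}

Write $\lambda=-\ln(1-d)$. We run \textbf{SOCS with Passes} with
\[
C=\sqrt2,\qquad v(d)=\max\Big\{1,\ C-\frac{\lambda}{1+\lambda}\Big\}.
\]

\begin{theorem}\label{thm:matching}
This SOCS has convergence rate
\[
g(x)=\min\Big\{e^{-x},\ \frac{1+\sqrt2}{2}\,e^{-\sqrt2\,x}\Big\}.
\]
\end{theorem}

Let $\Gamma=1-\frac{1+\sqrt2}{2}e^{-\sqrt2}$. For $x\le\frac12$, we have $1-e^{-x}\ge0.78x$. The function $1-\frac{1+\sqrt2}{2}e^{-\sqrt2x}-\Gamma x$ is concave, positive at $\frac12$, and zero at $1$. Hence $1-g(x)\ge\Gamma x$ on $[0,1]$, and Lemma~\ref{lem:lp} gives the ratio.

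\begin{corollary}\label{cor:matching}
There is a polynomial-time algorithm with competitive ratio $\Gamma>0.7065$ for unweighted and vertex-weighted Online Stochastic Matching in the Non-IID model.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
We first check admissibility. The derivative of $ve^\lambda$ in $\lambda$ is at least $(v-(1+\lambda)^{-2})e^\lambda\ge0$, which gives (A1). Since $m\le\frac{\lambda}{1+\lambda}$, we have $M\le\lambda-\ln(1+\lambda)$. Thus $(1-d)e^M\le\frac1{1+\lambda}$, which gives (A2).

Let $B$ contain all items, so that $F=1-d=e^{-\lambda}$ and $y+z=x_B$. By \eqref{eq:conserve}, only items with $x_e>0$ are offered to $j$. Agent $j$ passes only after it has kept an item. So it is matched whenever something is offered to it. By Lemma~\ref{lem:offer}, it stays unmatched with probability at most $e^{-\lambda-R}$.

Since $v\le C$, we have $G(d)\le C\lambda$. Lemma~\ref{lem:account} then gives $\lambda+R\ge y+z=x_B$. Further,
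\[
G(d)-\lambda\le\int_0^\infty\Big(C-1-\frac{a}{1+a}\Big)^+\dif a=-\ln(2-C)-(C-1).
\]
By Lemma~\ref{lem:account} again,
\[
\lambda+R\ge Cx_B+\ln\big(C(2-C)\big)=\sqrt2\,x_B-\ln\frac{1+\sqrt2}{2}.\qedhere
\]
\end{proof}

We next bound what any rounding of this LP can achieve.

\begin{theorem}\label{thm:gap}
There is an unweighted instance on which every online algorithm gets less than $0.736$ times the value of the Stochastic Matching LP.
\end{theorem}

\begin{proof}
Take five pairs of agents and three phases.
\begin{enumerate}
\item Each of three steps brings an item adjacent to all ten agents.
\item For each pair, each of $n$ steps brings, with probability $\frac1n$, an item adjacent to that pair.
\item For each agent, one step brings, with probability $0.2$, an item adjacent to it alone.
\end{enumerate}
Split each item evenly among its neighbors. Every agent gets mass $0.3+0.5+0.2=1$.

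Constraint~\eqref{eq:lp} is trivial if $K$ contains an item of the first phase. Otherwise, let $a\le\frac12$ be the agent's second-phase mass in $K$. Whether or not $K$ contains the agent's last item, the constraint follows from $a\le0.8(1-e^{-2a})$. This holds on $[0,\frac12]$ by concavity. So the LP value is $10$.

Suppose that $b$ agents of a pair are matched in the first phase. As $n\to\infty$, the expected number left in that pair after the second phase is at least $\E(2-b-\mathrm{Poisson}(1))^+\ge(3-2b)/e$. The sum over the pairs is at least $9/e$. Each of these agents stays unmatched with probability at least $0.8$. So the ratio is at most $1-0.72/e+o(1)$, which is below $0.736$ for large $n$.
\end{proof}

\section{Display Ads}

We run \textbf{SOCS with Passes} with
\[
C=\frac54,\qquad p=0.288,\qquad v(d)=\max\Big\{1,\ \frac{1-d}{1-p}\Big\},
\]
and we write $\kappa=C(1-p)=0.89$.

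\begin{theorem}\label{thm:display}
For every agent $j$ and every set of items $B$, agent $j$ receives an item of $B$ with probability at least $0.68\sum_{e\in B}x_{ej}$.
\end{theorem}

Take $B=\{e:w_{ej}\ge w\}$, integrate over $w>0$, and sum over $j$.

\begin{corollary}
There is a polynomial-time $0.68$-competitive algorithm for Stochastic Display Ads in the Non-IID model.
\end{corollary}

\subsection{Prices}

\begin{lemma}\label{lem:price}
The function $v$ is admissible. At every step, $\rho^td^t\le p$ and $C(1-\rho^td^t)/v^t\ge\kappa$.
\end{lemma}

\begin{proof}
Condition (A1) is immediate. Write $\alpha=1-d$. For $d\le0.11$, we have $m=M=0$. Direct integration gives $M(p)=C\ln C-(C-1)$, so $e^{M(p)}<1.0294$. For $0.11\le d\le p$, condition (A2) follows from $1.25-\alpha/0.712\le1-1.03\alpha$, which holds for $\alpha\ge0.712$.

For $d\ge p$, we have $m=\frac14$ and $\alpha e^{M}=e^{M(p)}(1-p)^{1/4}\alpha^{3/4}\le0.946\,\alpha^{3/4}$. By AM-GM,
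\[
0.038+\frac\alpha4\ge4\big(0.038\,(\alpha/12)^3\big)^{1/4}\ge0.273\,\alpha^{3/4}\ge0.946\,p\,\alpha^{3/4}.
\]
Rearranging gives $md\le p(1-\alpha e^M)$. This implies (A2), and Lemma~\ref{lem:rho} gives $\rho^td^t\le p$ when $d^t\ge p$. When $d^t\le p$, the same bound follows from $\rho^t\le1$.

For the last claim, use $\rho^t\le1$ when $d^t\le p$, and use $v^t=1$ otherwise.
\end{proof}

\subsection{First Choices}

Let $A$ be the probability that $j$ keeps an item of $B$ for which it is first. Define
\[
\bar y=y-y_B,\qquad N=1+\kappa\bar y+\kappa^2\bar y^2 .
\]

\begin{lemma}\label{lem:chord}
Let $\gamma=d/y$, or $\gamma=\kappa$ if $y=0$. Then $\gamma\le\kappa$, $A\ge\gamma y_B$, and $A\ge1-e^{-\kappa y_B}$.
\end{lemma}

\begin{proof}
Let $A^t,y^t,y_B^t,\gamma^t$ be these quantities computed from the steps before $t$. An agent that has kept such an item has its flag on. Therefore
\begin{equation}\label{eq:A}
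A^{t+1}=A^t+s_B^t\big(1-A^t-\rho^t(d^t-A^t)\big).
\end{equation}
Since $d^t-A^t\le d^t(1-A^t)$, Lemma~\ref{lem:price} gives $1-A^{t+1}\le(1-A^t)(1-\kappa v^ts_B^t/C)$. This proves the last claim.

Step $t$ increases $d$ by $\min\{\kappa,C(1-d^t)\}$ times the increase of $y$. This factor is non-increasing in $t$, and $\gamma^{t+1}$ is a weighted average of the factors up to step $t$. Hence $\gamma^{t+1}\le\gamma^t\le\kappa$.

We now prove $A^t\ge\gamma^ty_B^t$ by induction. The right side of \eqref{eq:A} is non-decreasing in $A^t$. Put $a=y_B^t$ and $b=v^ts_B^t/C$. It suffices to show
\[
\gamma^ta+b\cdot\frac{C}{v^t}\big(1-\rho^td^t-(1-\rho^t)\gamma^ta\big)\ge\gamma^{t+1}(a+b)
\]
for all $0\le a\le y^t$ and $0\le b\le y^{t+1}-y^t$. Both sides are affine in each variable, so we check the corners. For $b=0$, use $\gamma^t\ge\gamma^{t+1}$. For $a=0$, use Lemma~\ref{lem:price} and $\gamma^{t+1}\le\kappa$. At the remaining corner, both sides equal $d^{t+1}$.
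\end{proof}

\begin{lemma}\label{lem:F}
We have $F\ge1-A/(1-p)$ and $F\ge(1-d)N$.
\end{lemma}

\begin{proof}
Let $F^t$ be the probability that $j$ is first for no item of $B$ before step $t$. Conditioned on this event, its flag is on with probability $1-(1-d^t)/F^t\le d^t$. So the earliest item of $B$ for which $j$ is first is kept with probability at least $1-p$. This gives $A\ge(1-p)(1-F)$.

For the second claim, let $\bar d=1-\prod_t(1-s^t+s_B^t)$. Then $1-d\le F(1-\bar d)$, so it suffices to show $\bar d\ge1-1/N$. The partial value of $\bar d$ before step $t$ is at most $d^t$, and $v$ is non-increasing. Applying \eqref{eq:step} with $\sigma=0$ to the items outside $B$ thus gives $G(\bar d)\ge C\bar y$.

View $N=1+\omega+\omega^2$ as a function of $\omega=\kappa\bar y$. The derivative of $G(1-1/N)$ in $\omega$ is
\[
\max\Big\{\frac1{1-p},N\Big\}\cdot\frac{1+2\omega}{N^2}\le\frac1{1-p},
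\]
because $1+2\omega\le\min\{N^2,\frac43N\}$. Hence $G(1-1/N)\le\omega/(1-p)=C\bar y\le G(\bar d)$.
\end{proof}

\subsection{Sure Allocations and Second Choices}

\begin{lemma}\label{lem:R}
We have $R\ge R_0$, where $R_0=\max\{z,\ 1.25z-0.04\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:account} gives $R\ge z$. For the other bound, assume $R<\infty$. The difference $Cz-R$ is the sum of $Cq_B^t+\ln(1-q_B^t/(1-s_K^t))$ over the steps with $q_B^t>0$. The terms with $s_K^t\ge\frac15$ are non-positive. Let $\delta$ be the sum over the other steps, and over these steps define
\[
Q=\sum q_B^t,\qquad L=-\sum\ln(1-f_K^t),\qquad R'=CQ-\delta .
\]
Then $R'\ge Q$, so $R'\ge4\delta$. Also $-\sum\ln(1-s_K^t)=L-R'$.

We have $s\ge-0.896\ln(1-s)$ for $s\le\frac15$. Applying \eqref{eq:lp} to the items of $K$ in these steps, and using $v\ge1$, we get
\[
C(1-e^{-L})\ge CQ+\sum s_K^t\ge\delta+R'+0.896(L-R')\ge1.416\,\delta+0.896L .
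\]
The maximum of $1.25(1-e^{-L})-0.896L$ is $0.354-0.896\ln\frac{1.25}{0.896}<0.056$. Thus $\delta<0.04$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:display}}

For the analysis only, append steps in which $j$ may be first for items outside $B$, until $y+z=1$. This does not change $A$, $F$, $R$, or $y_B$, and the proofs of the lemmas above apply to the longer sequence. Now $x_B=y_B+z=1-\bar y$.

Let $P$ be the probability that $j$ receives an item of $B$, and let $\Lambda=1-e^{-R}$. By Lemma~\ref{lem:offer}, with probability at least $F-Fe^{-R}$, agent $j$ is first for no item of $B$ but is offered one. It then receives that item. Hence
\begin{equation}\label{eq:P}
P\ge A+\Lambda F .
\end{equation}
Next, $G(d)+\ln(1-d)\le\frac p{1-p}+\ln(1-p)<0.06482$ for $d<1$, and $C-1-\ln C<0.02686$. So Lemma~\ref{lem:account} gives
\[
u:=(1-d)e^{-R}\le e^{-1.15832}<U:=0.3141 .
\]
We distinguish three cases. The numerical inequalities \eqref{eq:n1}--\eqref{eq:n3} are verified in Appendix~\ref{app}.

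\paragraph{Case 1: $z\ge0.45$.}
By Lemmas~\ref{lem:chord} and~\ref{lem:F},
\[
P\ge\gamma(y-\bar y)+\Lambda(1-d)(1+\kappa\bar y).
\]
This bound and the target $0.68(1-\bar y)$ are affine in $\bar y\in[0,y]$. At $\bar y=0$, the bound is $1-u>0.68$. At $\bar y=y$, we use $d\le\kappa y$ and Lemma~\ref{lem:R}. The bound is then at least
\begin{equation}\label{eq:n1}
(1-e^{-R_0})(1-\kappa^2y^2)\ge0.68z .
\end{equation}

\paragraph{Case 2: $z<0.45$ and $y_B\le0.28$.}
Let $\Lambda_0=1-e^{-R_0}$, which is less than $1-p$. By \eqref{eq:P} and Lemmas~\ref{lem:chord}--\ref{lem:R},
\begin{equation}\label{eq:n2}
P\ge\Lambda_0+\big(1-e^{-\kappa y_B}\big)\Big(1-\frac{\Lambda_0}{1-p}\Big)\ge0.68(y_B+z).
\end{equation}

\paragraph{Case 3: $z<0.45$ and $y_B>0.28$.}
Let $\xi=\bar y/y$. By Lemmas~\ref{lem:chord}--\ref{lem:R}, and since $1-d\ge ue^{R_0}$,
\[
P\ge d(1-\xi)+\Lambda(1-d)N\ge1-\xi-u\big[N-e^{R_0}(N-1+\xi)\big].
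\]

Suppose that the bracket is non-positive, so that $P\ge y_B/y$. The quadratic $0.28(1-0.68y)-0.68y(1-y)$ has negative discriminant and is positive. Hence $y_B(1-0.68y)\ge0.68yz$, which says $y_B/y\ge0.68(y_B+z)$.

Otherwise, we may replace $u$ by $U$. With $h=U(e^{R_0}-1)$, this gives
\[
P\ge(1-U)(1-\xi)+h(N-1+\xi).
\]
The target is $0.68(1-\xi)+0.68\,\xi z$. The claim is clear if $\xi z=0$. If not, dividing the difference by $\xi z$ reduces it to
\begin{equation}\label{eq:n3}
\frac hz(1+\kappa y)+\frac hz\kappa^2y^2\,\xi+\frac{0.0059}{z}\Big(\frac1\xi-1\Big)\ge0.68 .
\end{equation}
This completes the proof.\qed

\appendix
\section{Omitted Numerical Inequalities}\label{app}

Recall that $y=1-z$ and $\kappa=0.89$. We have $R_0=z$ for $z\le0.16$, and $R_0=1.25z-0.04$ for $z\ge0.16$.

\subsection{Proof of Inequality~\eqref{eq:n1}}

On $0\le y\le0.55$, the function $1-e^{-R_0}$ is concave. Comparing values at the endpoints shows that it is at least $0.7018-0.5362y$. So the left side of \eqref{eq:n1} minus the right side is at least
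\[
0.0218+0.1438y-0.556y^2+0.424y^3 .
\]
The critical points of this cubic are near $0.158$ and $0.716$. Its minimum on $[0,0.55]$ is therefore at an endpoint, and both endpoint values exceed $0.003$.

\subsection{Proof of Inequality~\eqref{eq:n2}}

The middle expression in \eqref{eq:n2} is concave in $y_B$. It is also concave in $z$ on each of $[0,0.16]$ and $[0.16,0.45]$, because the coefficient of $\Lambda_0$ is positive. It suffices to check six points. Each entry compares this expression, rounded down, with $0.68(y_B+z)$.
\[
\begin{array}{c|ccc}
& z=0 & z=0.16 & z=0.45\\ \hline
y_B=0 & 0\ge0 & 0.147\ge0.1088 & 0.406\ge0.306\\
y_B=0.28 & 0.220\ge0.1904 & 0.322\ge0.2992 & 0.501\ge0.4964
\end{array}
\]

\subsection{Proof of Inequality~\eqref{eq:n3}}

For $0<\xi\le1$, the expression $a\xi+b(1/\xi-1)$ is non-decreasing in $a,b\ge0$. It is at least $2\sqrt{ab}-b$.

For $z\le0.25$, we have $h/z\ge U(1+z/2)$. The product $(1+z/2)(1.89-0.89z)$ is concave and is at least $1.875$ at both endpoints. The product $(1+z/2)(1-z)^2$ is decreasing. So the first term of \eqref{eq:n3} is at least $0.588$, and we may take $a=0.157$ and $b=0.0236$. The left side is at least $0.588+0.098>0.68$.

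For $0.25\le z\le0.45$, we have
\[
\frac hz\ge U\cdot\frac{R_0+R_0^2/2}{z}=U\Big(1.2+0.78125z-\frac{0.0392}{z}\Big)\ge U(1.04+0.78z).
\]
The product $(1.04+0.78z)(1.89-0.89z)$ is concave and is at least $2.059$ at both endpoints. So the first term of \eqref{eq:n3} is at least $0.646$, and we may take $a=0.092$ and $b=0.013$. The left side is at least $0.646+0.056>0.68$.

\end{document}
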